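\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\cH{\mathcal H}\def\cF{\mathcal F}\def\cS{\mathcal S}
\def\cT{\mathcal T}\def\cO{\mathcal O}
\def\fl{\mathfrak l}\def\fm{\mathfrak m}\def\fn{\mathfrak n}\def\g{\mathfrak g}
\def\As{\mathrm{As}}\def\Lie{\mathrm{Lie}}\def\Com{\mathrm{Com}}
\def\Pois{\mathrm{Pois}}\def\FMan{\mathrm{FMan}}\def\CPL{\mathrm{ComPreLie}}
\def\Coder{\mathrm{Coder}}\def\wt{\mathrm{wt}}\def\tr{\triangleright}

\title{Open--closed homotopy algebras and homotopy $F$--manifold algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kajiura and Stasheff realized Merkulov's geometric $A_\infty$--structures as open--closed homotopy algebras (OCHAs). Their realization does not involve the Hertling--Manin identity, which defines $F$--manifolds. We show that the OCHA relations produce exactly this identity once the map from closed to open strings is invertible. The operad of such OCHAs has as its cohomology the operad of $F$--manifold algebras with odd bracket, and it is not formal. With a homotopy Poisson algebra as open sector, the same relations give a cofibrant resolution of the operad of $F$--manifold algebras, for a bracket of any degree. We apply this to $F$--manifolds and to the formal manifolds of $G_\infty$--algebras.
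\end{abstract}

\maketitle

\section{Introduction}

An open--closed homotopy algebra (Kajiura and Stasheff \cite{KS1,KS2}) couples an $L_\infty$--algebra $\cH_c$ of closed strings to an $A_\infty$--algebra $\cH_o$ of open strings, by operations $n_{p,q}$ with $p$ closed and $q$ open inputs. The simplest of these, $n_{1,0}$, opens a closed string. The cohomology of the corresponding two-colored operad is known, and that operad is not formal (Hoefel \cite{Ho}, Hoefel and Livernet \cite{HL}). More recent work has developed the Hochschild theory of OCHAs (see Yu \cite{Yu} and the references there).

An $F$--manifold (Hertling and Manin \cite{HM}) has a commutative associative product on its vector fields, tied to their Lie bracket by a cubic identity. Merkulov \cite{Me} introduced geometric $A_\infty$-- and $C_\infty$--structures on the way to a homotopy version of this notion. The new result of \cite{KS2} is that a geometric $A_\infty$--structure is an OCHA in which both sectors are the tangent space and all the $n_{p,0}$ vanish. This encodes the product. It does not encode the Hertling--Manin identity (see Remark~\ref{rem:example}).

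The operad $\FMan$ defined by that identity is not quadratic, so ordinary Koszul duality does not resolve it. Dotsenko \cite{Do} proved that $\dim\FMan(n)=n^{n-1}$. He also sketched a determination of the generators of its minimal resolution as a shuffle operad, without a formula for the differential. Laubie \cite{La} proved that $\FMan$ embeds in the operad $\CPL$, by constructing a dg operad of hypertrees whose cohomology is $\FMan$. His is the closest earlier result to ours. His dg operad is not quasi-free, and we know of no earlier explicit cofibrant resolution of $\FMan$ apart from general constructions such as the bar--cobar resolution.

In this paper we study the OCHAs for which $n_{1,0}$ is a quasi-isomorphism, and we determine the structure that they carry. Their cohomology is an $F$--manifold algebra with odd bracket, and it satisfies no further universal identity. If the open sector is taken to be a homotopy Poisson algebra, the OCHA relations with $n_{1,0}$ normalized to the identity \emph{are} a cofibrant resolution of $\FMan$. Its differential has only linear and quadratic terms. With an $A_\infty$--algebra as open sector the operad is not formal, so the change of open sector is needed to obtain a resolution.

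Section~\ref{sec:ocha} defines these OCHAs and their operad. The main theorem is stated in Section~\ref{sec:main} and proved in Sections~\ref{sec:coh} and~\ref{sec:nonformal}. In Section~\ref{sec:geom} we return to Merkulov's setting. There we characterize $F$--manifolds by OCHAs on their vector fields, and we supply all higher homotopies for the Hertling--Manin identity on the formal manifold of a $G_\infty$--algebra.

The ground field is $\C$, and differentials have degree one. As in \cite{KS2}, all structure maps of an OCHA have degree one, and $\pm$ stands for the sign given by the Koszul rule. Our reference for operads is Loday and Vallette \cite{LV}. We use the model structure on dg operads of Hinich \cite{Hi}, in which every object is fibrant.

\section{Balanced open--closed homotopy algebras}\label{sec:ocha}

\subsection{Coalgebra formulation}

Let $P$ be one of the Koszul operads $\As$, $\Pois_r$ or $\Lie_r$, where $r\in\Z$. A $\Pois_r$--algebra has a commutative product of degree $0$ and a Poisson bracket of degree $1-r$. Thus $\Pois_2$ is the Gerstenhaber operad. A $\Lie_r$--algebra has only the bracket. For $\As$ we put $r=1$.

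A $P_\infty$--structure on $A$ is most easily written on $\cH_o=A[r]$. Let $C_P(\cH_o)$ be the counital coalgebra
\[
T^c(\cH_o),\qquad S^c\bigl(\Lie^c(\cH_o[1-r])[r-1]\bigr),\qquad S^c(\cH_o)
\]
in the three cases, and let $C_P^q(\cH_o)$ be its part with $q$ letters. It is dual to a free unital associative, Poisson or commutative algebra. Its coderivations, which are dual to the derivations of that algebra, form a graded Lie algebra
\[
\Coder_P(\cH_o)\cong\mathrm{Hom}(C_P(\cH_o),\cH_o).
\]
A $P_\infty$--structure is a coderivation $\fm=\{m_q\}_{q\ge1}$ of degree one with $[\fm,\fm]=0$.

For $x\in\cH_o$, let $\partial_x$ be the coderivation whose only component is $1\mapsto x$. It is dual to a constant derivation. On $T^c(\cH_o)$ it inserts $x$ in all possible places.

\subsection{Formal definition}

\begin{defn}[OCHA of type $P$]
An \emph{OCHA of type $P$} consists of an $L_\infty$--algebra $(\cH_c,\fl)$ and maps of degree one
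\[
n_{p,q}\colon S^p(\cH_c)\otimes C^q_P(\cH_o)\to\cH_o,\qquad (p,q)\ne(0,0),
\]
such that the resulting map $\fn\colon S^c(\cH_c)\to\Coder_P(\cH_o)$ satisfies
\begin{equation}\label{eq:ocha}
\fn\circ\fl+\tfrac12[\fn,\fn]=0
\end{equation}
for the convolution bracket.
\end{defn}

Equivalently, $\fm=\{n_{0,q}\}$ is a $P_\infty$--structure, and the other operations form an $L_\infty$--morphism from $\cH_c$ to the dg Lie algebra $(\Coder_P(\cH_o),[\fm,\ ])$. Type $\As$ is the original notion \cite[Theorem 5.3]{KS2}, and it is meant when no type is mentioned.

\begin{defn}[Balanced and normalized OCHAs]
An OCHA of type $P$ is \emph{balanced} if the chain map $n_{1,0}$ induces an isomorphism on cohomology. It is \emph{normalized} if $\cH_c=\cH_o[1]$, the map $n_{1,0}$ is the canonical identification, and $n_{p,0}=0$ for $p\ge2$.
\end{defn}

\begin{prop}\label{prop:normalize}
An OCHA of type $P$ with $n_{1,0}$ bijective is isomorphic to a normalized one. Every balanced OCHA of type $\As$ is quasi-isomorphic to a normalized one.
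\end{prop}

\begin{proof}
Let $\Phi$ be the coalgebra automorphism of $S^c(\cH_c)$ with components $n_{1,0}^{-1}n_{p,0}$. Then $\fl'=\Phi\fl\Phi^{-1}$ and $\fn'=\fn\Phi^{-1}$ satisfy \eqref{eq:ocha}, with $n'_{1,0}=n_{1,0}$ and $n'_{p,0}=0$ for $p\ge2$. Now identify $\cH_c$ with $\cH_o[1]$ by $n_{1,0}$.

By the minimal model theorem \cite[Theorem 3.2]{KS2}, any OCHA receives a quasi-isomorphism $f$ from one with $l_1=n_{0,1}=0$. The morphism relation with a single closed input says that $f_1$ and $f_{0,1}$ intertwine the two maps $n_{1,0}$ up to the homotopy $f_{1,0}$. So the minimal model of a balanced OCHA has bijective $n_{1,0}$.
\end{proof}

\subsection{The operad description}

In a normalized OCHA, the part of \eqref{eq:ocha} without open inputs reads
\begin{equation}\label{eq:l}
n_{1,0}\,l_p(c_1,\dots,c_p)+\sum_i\pm\, n_{p-1,1}(c_1,\dots,\widehat{c_i},\dots,c_p;\,n_{1,0}c_i)=0.
\end{equation}
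Thus the closed sector is determined by the other operations.

To obtain the operad $\cF_P$ of normalized OCHAs, take the quasi-free two-colored operad defined by \eqref{eq:ocha} and identify its colors through $\cH_c=\cH_o[1]$. Then divide by the dg ideal generated by $n_{1,0}-\mathrm{id}$ and the $n_{p,0}$ with $p\ge2$. The relations $dn_{p,0}=0$ are \eqref{eq:l}, and they just eliminate the generators $l_p$. Hence $\cF_P$ is free, as a graded operad, on the space $X_P$ of operations
\[
n_{p,q},\qquad q\ge1,\quad p+q\ge2 .
\]
Its differential is $d=d_1+d_2$, where
\begin{equation}\label{eq:d}
\begin{aligned}
(d_1n_{p,q})(c_1,\dots,c_p;-)&=-\sum_i\pm\, n_{p-1,q+1}(c_1,\dots,\widehat{c_i},\dots,c_p;\,\partial_{n_{1,0}c_i}(-)),\\
d_2n_{p,q}&=-\sum\pm\, n_{p',q}\circ l_{p-p'+1}-\sum\pm\, n_{p',q'}\bullet n_{p-p',\,q-q'+1}.
\end{aligned}
\end{equation}
The second line collects the terms of \eqref{eq:ocha} in which both operations have at least two inputs, grafted along a closed edge ($\circ$) or an open edge ($\bullet$). Each $l$ is expressed through \eqref{eq:l}.

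We regard $\cF_P$ as acting on $A=\cH_o[-r]$, so that products have degree zero, although we often write formulas on $\cH_o$. Give $n_{p,q}$ the additional degree $b=p$. Then $d_2$ preserves $b$ and $d_1$ lowers it by one. Ordering the generators by arity and then by $b$ shows that $\cF_P$ is cofibrant.

\begin{lem}\label{lem:gen}
For $P=\Lie_r$, the cohomology $H(X_P,d_1)$ has as a basis the $l_n$ with $n\ge2$. For $P=\Pois_r$, it is the direct sum of the span of the $l_n$ and the spaces $m_{k_1,\dots,k_t}$, for $t\ge1$ and $2\le k_1\le\dots\le k_t$. Here $m_{k_1,\dots,k_t}$ consists of the components of $n_{0,q}$ dual to products of $t$ Lie words of lengths $k_1,\dots,k_t$.
\end{lem}

\begin{proof}
Let $\xi^i$ and $\psi^i$ be corresponding coordinates on $\cH_o$ and $\cH_o[1]$. In the Poisson case, the algebra dual to $S^c(\cH_o[1])\otimes C_P(\cH_o)$ is
\[
\C[\psi]\otimes\C[\xi]\otimes S(\Lambda_{\ge2}),
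\]
where $\Lambda_{\ge2}$ is spanned by the Lie words in $\xi$ of length at least two. In the Lie case the last factor is absent. In arities at least two, $(X_P,d_1)$ is dual to the multilinear part of the quotient of this algebra by $\C[\psi]$, with differential $\sum\psi^i\,\partial/\partial\xi^i$.

Constant derivations vanish on $\Lambda_{\ge2}$. By the Poincar\'e lemma, the whole algebra therefore has cohomology $S(\Lambda_{\ge2})$. Passing to the quotient adds one class in each arity $n$, at $(p,q)=(n-1,1)$. Dually, this class is $l_n$. Indeed $l_n$ is nonzero, it is a $d_1$--cocycle because $dl_n$ is decomposable, and there are no coboundaries with $q=1$.
\end{proof}

\section{$F$--manifold algebras and the main theorem}\label{sec:main}

For an operator $T$ on a graded commutative algebra, put
\[
\Delta(T)(z,w)=T(zw)-T(z)w-(-1)^{|T||z|}z\,T(w).
\]

\begin{defn}[$F$--manifold algebra of degree $r$]
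An \emph{$F$--manifold algebra of degree $r$} is a graded commutative associative algebra $A$ with a graded Lie bracket on $A[r]$, such that $\Delta_x:=\Delta([x,\ ])$ satisfies the \emph{Hertling--Manin identity}
\begin{equation}\label{eq:HM}
\Delta_{xy}=x\,\Delta_y+(-1)^{|x||y|}\,y\,\Delta_x .
\end{equation}
We denote the operad of these algebras by $\FMan_r$.
\end{defn}

The operad studied in \cite{Do,La} is $\FMan_0$. Gerstenhaber algebras are the $\FMan_1$--algebras with $\Delta_x=0$ for all $x$.

\begin{thm}[Main theorem]\label{thm:main}
\leavevmode
\begin{itemize}
\item[(a)] For every $r\in\Z$ there is a quasi-isomorphism $\cF_{\Pois_r}\to\FMan_r$ taking the open product to the product and $l_2$ to the bracket. Thus \eqref{eq:d} defines a cofibrant resolution of $\FMan_r$. The minimal model of $\FMan_r$, as a symmetric operad, is generated by the $l_n$ and the $m_{k_1,\dots,k_t}$ of Lemma~\ref{lem:gen}.
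\item[(b)] The classes of $n_{0,2}$ and $l_2$ define an isomorphism of operads $\FMan_1\cong H(\cF_{\As})$.
\item[(c)] There is no morphism of dg operads $C_\infty\to\cF_{\As}$ taking the product to a nonzero cohomology class. In particular, $\cF_{\As}$ is not formal.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:main}
For every balanced OCHA, $H(\cH_o)[-1]$ is an $F$--manifold algebra of degree $1$, with the open product and the closed bracket. Every free $F$--manifold algebra of degree $1$ arises in this way. The $F$--manifold algebras of degree $r$ are exactly the cohomology algebras of normalized OCHAs of type $\Pois_r$.
\end{cor}

\begin{proof}
The first claim follows from (b) and Proposition~\ref{prop:normalize}. For the second, take a free $\cF_\As$--algebra. For the third use (a), which in particular makes each $\FMan_r$--algebra an $\cF_{\Pois_r}$--algebra with zero differential.
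\end{proof}

\section{The cohomology of the operad}\label{sec:coh}

We first replace $\cF_P$ by a smaller dg operad whose free algebras can be written down. We then compute the cohomology of these free algebras recursively.

\subsection{A strict model}

Let $\cS_P$ be the quotient of $\cF_P$ by the dg ideal generated by all generators of arity at least three. Its relations are the differentials of $n_{0,3}$, $n_{1,2}$ and $n_{2,1}$.

Write $x\tr y$ for the operation of degree zero on $\cH_o$ that corresponds to $n_{1,1}$. By \eqref{eq:l}, $l_2$ corresponds to
\[
[x,y]=x\tr y-(-1)^{|x||y|}y\tr x.
\]
An $\cS_P$--algebra is then a dg $P$--algebra in which each $x\tr(-)$ is a derivation of the binary $P$--operations, and
\begin{align}
[x,y]\tr z&=x\tr(y\tr z)-(-1)^{|x||y|}\,y\tr(x\tr z),\label{eq:prelie}\\
d(x\tr y)&=dx\tr y+(-1)^{|x|}\,x\tr dy+\lambda(x,y).\label{eq:dtr}
\end{align}
Here $\lambda(x,y)=-m_2(\partial_xy)$ is graded symmetric of degree one. Up to sign and shift it is the bracket of $P$, or the commutator if $P=\As$. Identity \eqref{eq:prelie} says that $\tr$ is a pre-Lie product. A differential that sends the pre-Lie product to a symmetric operation also occurs in Dotsenko and Khoroshkin \cite{DK} and in Laubie \cite{La}, with different relations.

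Let $W$ be a complex, let $E=\cS_P(W)$ be the free algebra, and let $\g$ be $E$ with the bracket $[\ ,\ ]$. As in any pre-Lie algebra (Oudom and Guin \cite{OG}), there are symmetric braces $\langle X;w\rangle$, for $X\in S(E)$, determined by
\[
\langle1;w\rangle=w,\qquad \langle yX;w\rangle=y\tr\langle X;w\rangle-\langle y\tr X;w\rangle .
\]
In the last term, $y\tr(-)$ acts on $S(E)$ as a derivation.

\begin{lem}\label{lem:free}
As a graded $P$--algebra, $E$ is free on the $\g$--submodule $Z$ generated by $W$, and $Z\cong U(\g)\otimes W$. The braces give an isomorphism $S(E)\otimes W\cong Z$. For $X=x_1\cdots x_k$,
\begin{equation}\label{eq:brace}
\begin{aligned}
d\langle X;w\rangle={}&\langle dX;w\rangle\pm\langle X;dw\rangle\\
&+\sum_i\pm\,\lambda(x_i,\langle X_i;w\rangle)-\sum_{i<j}\pm\,\langle\lambda(x_i,x_j)X_{ij};w\rangle ,
\end{aligned}
\end{equation}
where subscripts on $X$ indicate omitted factors.
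\end{lem}

\begin{proof}
Let $E'$ be the free $P$--algebra on $U(\g)\otimes W$, with $\g$ acting by derivations. Let $\pi\colon E'\to E$ be the $\g$--equivariant morphism of $P$--algebras that fixes $W$. For $x,y\in E'$, let $x\tr y$ be the action of $\pi(x)$ on $y$. Then $\pi$ preserves $\tr$, hence brackets, and \eqref{eq:prelie} follows in $E'$.

So there is a morphism of graded $\cS_P$--algebras $\sigma\colon E\to E'$ fixing $W$, and $\pi\sigma=\mathrm{id}$. It follows that $\sigma$ is $\g$--equivariant. Then $\sigma\pi$ is an equivariant morphism of $P$--algebras fixing $W$, so it is the identity. This proves the first assertion.

The second follows from the Poincar\'e--Birkhoff--Witt theorem, since $\langle x_1\cdots x_k;w\rangle$ equals $x_1\tr(\cdots(x_k\tr w))$ modulo shorter words.

Formula \eqref{eq:brace} is an identity in the operad, so we may check it on cocycles of degree zero. Denote its second line by $\delta(X)$. By induction on $k$ and by \eqref{eq:dtr},
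\[
d\langle yX;w\rangle=\lambda(y,\langle X;w\rangle)-\sum_i\langle\lambda(y,x_i)X_i;w\rangle+y\tr\delta(X)-\delta(y\tr X).
\]
Since $y\tr(-)$ is a derivation of $\lambda$, the last two terms add up to
\[
\sum_i\lambda(x_i,\langle yX_i;w\rangle)-\sum_{i<j}\langle\lambda(x_i,x_j)\,yX_{ij};w\rangle .
\]
The total is $\delta(yX)$.
\end{proof}

The next proof adapts the argument of Chapoton and Livernet \cite{CL} for the Koszulness of the pre-Lie operad.

\begin{prop}\label{prop:strict}
The projection $\cF_P\to\cS_P$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
The filtration by $b$ is finite in each arity, so it suffices to treat $(\cF_P,d_2)\to(\cS_P,0)$. Since $d_2$ is quadratic, the source is the cobar construction of a connected cooperad $\mathcal C$, with
\[
\mathcal C(E)=S^c(E[1])\otimes C_P^{\ge1}(E).
\]
By the criterion for twisting morphisms \cite[Section 6.6]{LV}, the map is a quasi-isomorphism if and only if $\mathcal C(E)$, with the twisted differential, has cohomology $W$ whenever $E$ is the free $(\cS_P,0)$--algebra on a graded space $W$.

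The twisted differential applies one of $l_2$, $n_{1,1}$ and $n_{0,2}$. So $\mathcal C(E)$ is the Chevalley--Eilenberg chain complex of $\g$ with coefficients in the bar construction $C_P^{\ge1}(E)$ of the $P$--algebra $E$. As $P$ is Koszul and $E$ is free on $Z$, the inclusion $Z\to C_P^{\ge1}(E)$ is a quasi-isomorphism of $\g$--modules. The cohomology is therefore $H_*(\g,U(\g)\otimes W)=W$.
\end{proof}

\subsection{The Poisson case}

For $P=\Lie_r$ or $\Pois_r$, the operad $\cS_P$ is graded by the number $j$ of occurrences of $\lambda$, and $d$ raises $j$ by one.

\begin{lem}\label{lem:lie}
The cohomology of $\cS_{\Lie_r}$ is the Lie operad generated by $[\ ,\ ]$. In particular, it lies in $j=0$.
\end{lem}

\begin{proof}
The $l_n$ define a morphism from the $L_\infty$--operad to $\cF_{\Lie_r}$. By Lemma~\ref{lem:gen}, it is a quasi-isomorphism on generators. Filtering by the number of vertices shows that it is a quasi-isomorphism. Now apply Proposition~\ref{prop:strict}.
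\end{proof}

\begin{prop}\label{prop:conc}
The cohomology of $\cS_{\Pois_r}$ lies in $j=0$.
\end{prop}

\begin{proof}
Let $W$ be finite dimensional with zero differential, and let $E=\cS_{\Pois_r}(W)$. Write $\wt(x)$ for the number of letters from $W$ in $x$. Let $L\subset E$ be the free $\lambda$--algebra on $Z$, and let $N$ be the span of the products of at least two elements of $L$. By Lemma~\ref{lem:free},
\begin{equation}\label{eq:rec}
E=L\oplus N,\qquad L=\Lambda\bigl(S(L)\otimes S(N)\otimes W\bigr),\qquad N=\bigoplus_{k\ge2}S^k(L[-r])[r],
\end{equation}
where $\Lambda$ denotes the free $\lambda$--algebra. These formulas determine $L$ and $N$ by induction on the weight.

\emph{A filtration.} Define recursively a grading $\nu$ of $L$ and $N$ with values in $\Z^2$. It is zero on $W$. It is additive for braces and for $\lambda$ on $L$. For $\ell_i\in L$ and $k\ge2$, put
\[
\nu(\ell_1\cdots\ell_k)=\sum_i\nu(\ell_i)+\Bigl(-1,\ \sum_i\wt(\ell_i)\Bigr).
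\]
Order $\Z^2$ lexicographically. We need two facts about homogeneous elements of $L$ or $N$.
\begin{itemize}
\item[(i)] If $y\in N$, then $\lambda(x,y)$ has degree greater than $\nu(x)+\nu(y)$. Indeed, by the Leibniz rule the excess is $(0,\wt(x))$ if $x\in L$, and $(1,0)$ if $x\in N$.
\item[(ii)] If $\wt(x)=\wt(\ell_1)$ and $\nu(x)>\nu(\ell_1)$, then $\nu(x\ell_2\cdots\ell_k)>\nu(\ell_1\cdots\ell_k)$. This is clear if $x\in L$. If $x\in N$, the first coordinate of $\nu(x\ell_2\cdots\ell_k)$ is that of $\nu(x)+\sum_{i\ge2}\nu(\ell_i)$. This exceeds the first coordinate of $\nu(\ell_1\cdots\ell_k)$ by at least one.
\end{itemize}

Define $d_0$ recursively as follows. It is a derivation of $\lambda$ on $L$ and a derivation of the products in $N$. On $Z$ it is given by \eqref{eq:brace}, with $d_0$ in place of $d$, and with the two sums restricted to the factors $x_i,x_j$ that lie in $L$. Then $d_0$ preserves $L$, $N$ and $\nu$.

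By induction on the weight, $d-d_0$ strictly increases $\nu$. For braces and for $\lambda$--words this follows from (i), and for products from (ii). So $(E,d_0)$ is the associated graded complex of $(E,d)$ for a filtration that is finite in each weight. It suffices to show that $H(E,d_0)$ lies in $j=0$.

\emph{The associated graded complex.} Consider the complex $W'=(S(N)\otimes W,d_0)$. We have $L=\Lambda(S(L)\otimes W')$, and $d_0$ is given on generators by \eqref{eq:brace} with $w\in W'$. By Lemma~\ref{lem:free}, this is the recursion that determines the complex $\cS_{\Lie_r}(W')$. Induction on the weight gives
\[
(L,d_0)\cong\cS_{\Lie_r}(W'),
\]
compatibly with the weight and with $j$. By Lemma~\ref{lem:lie} and the K\"unneth formula,
\begin{equation}\label{eq:Hrec}
H(L)\cong\Lie\bigl(S(H(N))\otimes W\bigr),\qquad H(N)\cong\bigoplus_{k\ge2}S^k(H(L)[-r])[r],
\end{equation}
where the free Lie algebra functor contributes nothing to $j$. In a given weight, the right hand sides involve $H(L)$ and $H(N)$ only in smaller weights. By induction, both lie in $j=0$.
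\end{proof}

\subsection{The Hertling--Manin identity}

The part $j=0$ of $\cS_{\Pois_r}$ is the operad $\CPL_r$ of commutative algebras with a pre-Lie product of degree $-r$ that acts by derivations. Let $K_r\subset\CPL_r$ be the kernel of $d$. We have obtained quasi-isomorphisms of dg operads
\begin{equation}\label{eq:zigzag}
\cF_{\Pois_r}\longrightarrow\cS_{\Pois_r}\longleftarrow K_r .
\end{equation}
The product and $[\ ,\ ]$ form a basis of $K_r(2)$.

\begin{prop}\label{prop:K}
These two operations define an isomorphism $\FMan_r\cong K_r$.
\end{prop}

\begin{proof}
Identity \eqref{eq:HM} holds in $\CPL_r$, as Dotsenko observed for $r=0$ \cite{Do}. To see this, write $[x,z]=x\tr z-R_x(z)$, where $R_x(z)=\pm z\tr x$. Since $x\tr(-)$ is a derivation, $\Delta_x=-\Delta(R_x)$. Since $z\tr(-)$ is a derivation, $R_{xy}=xR_y+(-1)^{|x||y|}yR_x$, with degrees taken in $A$. Finally $\Delta(xT)=x\Delta(T)$ for every $T$. These three facts give \eqref{eq:HM}.

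It remains to find a presentation of $K_r$. Give the components of $n_{p,q}$ dual to products of $t$ Lie words the degree $c=q-t$. This is the number of brackets in the dual Poisson monomial, and $d$ preserves it. Put $s=p+c-1$ on generators and extend additively. Both $d_1$ and $d_2$ lower $s$ by one, and $s=-j$ on $\cS_{\Pois_r}$.

A quasi-free operad generated in arities at least two has a minimal model, whose generators are the cohomology of the original generators under the linear part of the differential (Markl \cite{Ma}, Drummond-Cole and Vallette \cite{DCV}). The construction respects the additional grading $s$. By Lemma~\ref{lem:gen}, the generators of the minimal model of $\cF_{\Pois_r}$ are
\[
l_n\ \text{ with }\ s=n-2,\qquad m_{k_1,\dots,k_t}\ \text{ with }\ s=\sum_i(k_i-1)-1 .
\]
All have $s\ge0$. Those with $s=0$ are $l_2$ and $m_2$. Those with $s=1$ are $l_3$, $m_3$ and $m_{2,2}$, which span spaces of dimensions $1$, $2$ and $3$. Hence $K_r$, the cohomology in $s=0$, is generated by the product and the bracket. Its defining relations span at most three dimensions in arity three and at most three in arity four, and there are no others.

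Associativity and the Jacobi identity account for three dimensions in arity three. So $K_r$ is the quotient of the coproduct of $\Com$ and the shifted Lie operad by an ideal generated by at most three independent elements of arity four.

Consider the three instances of \eqref{eq:HM} given by the splittings of $\{1,2,3,4\}$ into two pairs. They lie in this ideal. Each contains exactly one of the monomials
\[
[a_1a_2,a_3a_4],\qquad[a_1a_3,a_2a_4],\qquad[a_1a_4,a_2a_3],
\]
and all its other terms have a product at the root. So the three instances are linearly independent in the coproduct, and they generate the ideal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Since $\cF_{\Pois_r}$ is cofibrant, the left arrow of \eqref{eq:zigzag} lifts up to homotopy through the right arrow. The lift is a quasi-isomorphism onto $K_r=\FMan_r$, and it sends each cocycle to its class. The generators of the minimal model were found in the last proof.
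\end{proof}

\begin{rem}
For $r=0$, the inclusion $K_0\subset\CPL_0$ recovers Laubie's embedding \cite{La}. By \eqref{eq:Hrec}, the exponential generating series $y(t)$ of $H(L)$ and $z(t)$ of $H(N)$ satisfy $y=-\log(1-te^z)$ and $z=e^y-1-y$. So $f=y+z$ satisfies $f=te^f$, and $\dim\FMan_r(n)=n^{n-1}$, in agreement with \cite{Do}. Neither of these two earlier theorems was used above.
\end{rem}

\subsection{The associative case}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Dividing by the commutator gives a morphism of dg operads
\[
\kappa\colon\cS_\As\to(\CPL_1,0).
\]
By Propositions~\ref{prop:strict} and~\ref{prop:K}, it suffices to show that $\kappa$ maps $H(\cS_\As)$ isomorphically onto $K_1$.

In $\cS_\As(W)$, let $L$ be the Lie algebra generated by $Z$ under the commutator. Let $N$ be the span of the symmetrized products of at least two elements of $L$. By the Poincar\'e--Birkhoff--Witt theorem, \eqref{eq:rec} holds again. This identifies $\cS_\As(W)$ with $\cS_{\Pois_1}(W)$ as a graded space.

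On the latter, let $b$, $c$ and $j$ count the occurrences of $\tr$, of the product and of $\lambda$. In arity $n$ we have $b+c+j=n-1$, and the degree is $-b$. The associative product and the commutator agree with the Poisson product and bracket up to terms of smaller $c$. By \eqref{eq:brace} and induction on the weight, the same is true of the two differentials.

The filtration by $c$ thus gives a spectral sequence with first page $K_1$. In arity $n$, this page lies on the line $b+c=n-1$. Every later differential lowers both $b$ and $c$, and so vanishes. Hence the cohomology in degree $-b$ maps isomorphically onto the corresponding part of $K_1$, by taking the component of a cocycle with the largest possible value $c=n-1-b$. This is the component with $j=0$, and taking it is the map $\kappa$.
\end{proof}

\section{Non-formality}\label{sec:nonformal}

The obstruction to formality in \cite{HL} comes from the relation between $l_2$, $n_{1,0}$ and $n_{1,1}$. After normalization this relation only defines $l_2$, so a different obstruction is needed.

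A multilinear noncommutative polynomial is \emph{proper} (Specht \cite{Sp}) if it vanishes whenever one variable is set equal to $1$. Products of commutators are proper. Together with the identity operation, the proper polynomials form an operad $\Pi$ with $\Lie\subset\Pi\subset\As$.

\begin{lem}\label{lem:retract}
No morphism of operads $\rho\colon\Pi\to\Lie$ is nonzero in arity two.
\end{lem}

\begin{proof}
Suppose that $\rho$ is such a morphism. After rescaling, it is the identity on $\Lie$. We use the same letter for the induced map of free algebras on generators $a_1,\dots,a_8$. Write $x*y=xy+yx$.

The symmetries of $[a_1,a_2]*[a_3,a_4]$ show that the representation of $S_4$ it generates is a quotient of $V_{(2,2)}\oplus V_{(1,1,1,1)}$, which corresponds to the symmetric square of the exterior square. On the other hand, $\Lie(4)\cong V_{(3,1)}\oplus V_{(2,1,1)}$ \cite{Re}. So $\rho$ kills this operation, and
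\begin{equation}\label{eq:kill}
\rho([x_1,x_2]*[x_3,x_4])=0
\end{equation}
for all elements $x_i$ of the free $\Pi$--algebra.

Put $u=[a_1,a_2]$, $v=[a_3,a_4]$, $w=[a_5,a_6]$, $y=[a_7,a_8]$ and $t=u*v$. Commutators act as derivations, so
\[
[t*w,y]+[t*y,w]=[t,y]*w+[t,w]*y .
\]
By \eqref{eq:kill}, the elements $\alpha=\rho(t*w)$ and $\beta=\rho(t*y)$ satisfy
\[
\alpha y-y\alpha+\beta w-w\beta=0 .
\]
Words that begin with $a_1$ and end with $a_7a_8$ can occur only in $\alpha y$. Hence $\alpha$ contains no word beginning with $a_1$. A multilinear Lie polynomial is determined by these words, so $\alpha=0$.

Thus $\rho((u*v)*w)=0$. Permuting the variables gives $\rho(u*(v*w))=0$. But
\[
(u*v)*w-u*(v*w)=[v,[u,w]]
\]
is a nonzero Lie element, and $\rho$ fixes it. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
In the grading of $\cH_o$, the $A_\infty$-- and $C_\infty$--operads are the cobar constructions $\Omega(\As^*)$ and $\Omega(\Lie^*)$, with all generators of degree one. The inclusion $\Pi\subset\As$ induces a surjection $\Omega(\As^*)\to\Omega(\Pi^*)$. It kills the operations $m_{q+1}\circ\partial_x$ for $q\ge1$, because inserting a letter in all places is dual to setting a variable equal to $1$.

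Extend this surjection to $\cF_\As\to\Omega(\Pi^*)$ by sending $n_{p,q}$ to zero for $p\ge1$. The extension commutes with the differentials. Indeed, for $p\ge1$ every term of $dn_{p,q}$ has $b\ge1$, except for $d_1n_{1,q}$, which is one of the operations just killed.

Suppose that $C_\infty\to\cF_\As$ takes the product to a nonzero class. For degree reasons, the composite $\Omega(\Lie^*)\to\Omega(\Pi^*)$ takes generators to generators. It is therefore induced by a morphism of operads $\Pi\to\Lie$. Both $H^0(\cF_\As(2))$ and $\Omega(\Pi^*)(2)$ are the span of the two products modulo the commutator. So this morphism is nonzero in arity two, contrary to Lemma~\ref{lem:retract}.

Finally, if $\cF_\As$ were formal, then $C_\infty\to\Com\to\FMan_1$ would lift up to homotopy to $\cF_\As$, since $C_\infty$ is cofibrant. We have just excluded this.
\end{proof}

\section{Vector fields and Merkulov's structures}\label{sec:geom}

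\subsection{$F$--manifolds}

Let $M$ be a manifold with a commutative associative $\cO_M$--bilinear product on its tangent sheaf $\cT_M$. By definition, $M$ is an $F$--manifold if this product and the bracket of vector fields satisfy \eqref{eq:HM}.

\begin{rem}\label{rem:example}
Up to a shift of degrees, any such product is a geometric $A_\infty$--structure with zero homological vector field. Its Taylor coefficients therefore form an OCHA as in \cite[Section 4]{KS2}, whether or not \eqref{eq:HM} holds. For an example where it fails, take $M=\C^2$ with orthogonal idempotents $e_1=\partial/\partial t_1$ and $e_2=e^{t_1}\partial/\partial t_2$. Then $\Delta_{e_1}(e_2,e_2)=-e_2$, whereas \eqref{eq:HM} would require $\Delta_{e_1}=2e_1\Delta_{e_1}$.
\end{rem}

Normalized OCHAs on the vector fields themselves do detect the identity.

\begin{cor}
$M$ is an $F$--manifold if and only if $\cH_o=\cT_M$, with zero differential, carries a normalized OCHA of type $\Pois_0$ whose open product is the given one and whose closed sector is the Lie algebra of vector fields.
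\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main}(a) with $r=0$. The map $\cF_{\Pois_0}\to\FMan_0$ kills $l_n$ for $n\ge3$, since $l_n$ has degree $2-n$.
\end{proof}

\subsection{Geometric homotopy structures}

Let $V$ be a finite dimensional graded space, regarded as a formal manifold. Its functions are $\cO=\C[[\psi]]$ and its vector fields are $\cT=\cO\otimes V$. Let $\nabla$ be the flat connection for which the elements of $V$ are constant. We also write $\psi$ for the Euler vector field, so that $\nabla_X\psi=X$.

\begin{defn}[Geometric $P_\infty$--structure]
A \emph{geometric $P_\infty$--structure} consists of a vector field $Q$ of degree one, with $Q(0)=0$ and $[Q,Q]=0$, and a $P_\infty$--structure $\fm$ on $\cH_o=\cT$ such that $m_1=[Q,\ ]$ and $m_q$ is $\cO$--multilinear for $q\ge2$.
\end{defn}

For $P=\As$ this is Merkulov's notion, in the grading of \cite{KS2}. For $P=\Pois_2$, the components dual to a single Lie word form a geometric $C_\infty$--structure.

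Lift $\nabla_X$ to a coderivation, and put
\[
\tau(X)=\partial_X+\nabla_X\in\Coder_P(\cT).
\]
Since $\nabla$ is flat and torsion free, $\tau$ is a morphism of Lie algebras. Suppose that it is also a chain map, that is,
\begin{equation}\label{eq:chain}
[\fm,\tau(X)]=\tau([Q,X])\qquad\text{for all }X\in\cT.
\end{equation}
Then $\tau$ defines a normalized OCHA of type $P$. Its closed sector is the dg Lie algebra $(\cT,[Q,\ ])$, and its only operations $n_{p,q}$ with $p\ge1$ are $n_{1,0}$ and $n_{1,1}=\nabla$.

For $\mu\in\Coder_P(V)$, let $\mu^\psi=e^{-\partial_\psi}\mu\,e^{\partial_\psi}$, formed $\cO$--linearly. This is the usual twisting of $\mu$ by $\psi$ (see Dotsenko, Shadrin and Vallette \cite{DSV}). Its components are
\[
\mu^\psi_q=\sum_{k\ge0}\frac1{k!}\,\mu_{q+k}\circ\partial_\psi^k .
\]

\begin{thm}\label{thm:geom}
The formulas $Q=-\mu^\psi_0$ and $\fm=\tau(Q)+\mu^\psi$ give a bijection between $P_\infty$--structures $\mu$ on $\cH_o=V$ and geometric $P_\infty$--structures satisfying \eqref{eq:chain}.
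\end{thm}

\begin{proof}
Let $\theta$ be a coderivation with $\cO$--multilinear components. The components of $[\tau(X),\theta]$ are
\[
\nabla_X\theta_q-(-1)^{|X||\theta|}\,\theta_{q+1}\circ\partial_X .
\]
By Taylor's formula, $\theta$ commutes with all the $\tau(X)$ if and only if $\theta=\mu^\psi$, where $\mu$ is its value at the origin. In that case, for any $Q$ of degree one, $\fm=\tau(Q)+\theta$ satisfies
\begin{equation}\label{eq:square}
[\fm,\fm]=\tau([Q,Q])+[\mu,\mu]^\psi .
\end{equation}

Given a geometric structure, put $\theta=\fm-\tau(Q)$. Its components are $\theta_0=-Q$, $\theta_1(Y)=-(-1)^{|Y|}\nabla_YQ$ and $\theta_q=m_q$ for $q\ge2$. All of them are $\cO$--multilinear. Condition \eqref{eq:chain} says that $\theta$ commutes with all the $\tau(X)$, so $\theta=\mu^\psi$. Here $\mu_0=-Q(0)=0$, and $[\mu,\mu]=0$ by \eqref{eq:square}.

Conversely, given $\mu$, define $Q$ and $\fm$ by the stated formulas. Then $Q(0)=0$, $m_0=0$, and \eqref{eq:chain} holds. The constant component of \eqref{eq:chain} says that $m_1=[Q,\ ]$. The constant component of \eqref{eq:square} says that $[Q,Q]=0$. Then \eqref{eq:square} gives $[\fm,\fm]=0$.
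\end{proof}

Combining this with Theorem~\ref{thm:main}, we obtain:

\begin{cor}\label{cor:G}
Let $A$ be a finite dimensional $G_\infty$--algebra and let $V=A[2]$. Then $\cT[-2]$ is an algebra over the cofibrant resolution $\cF_{\Pois_2}$ of $\FMan_2$. Its $L_\infty$--part is the dg Lie algebra of vector fields, and its $C_\infty$--part is a geometric $C_\infty$--structure.

Let instead $A$ be a finite dimensional $A_\infty$--algebra and let $V=A[1]$. Then $\cT$ carries a geometric $A_\infty$--structure for which $H(\cT,[Q,\ ])[-1]$ is an $F$--manifold algebra of degree $1$.
\end{cor}

For the formal manifold of the cohomology of a $G_\infty$--algebra, Merkulov proved the Hertling--Manin identity on $H(\cT,[Q,\ ])$, together with the vanishing of a cohomology class of tensors that refines it \cite[Theorems B and E]{Me}. Corollary~\ref{cor:G} gives a complete coherent system of higher homotopies, in closed form in terms of $\mu$ and $\nabla$.

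\end{document}
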